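\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmp}{Main theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Diagonal sections and zero-cycles on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: zero-cycle of degree $1$, Hasse principle, cubic hypersurface,
Brauer--Manin obstruction}
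\thanks{\textit{AMS classification}: 14G12 (11D25, 11G35, 14C25)}
\maketitle

{\small
\noindent\textsc{Abstract.}
We reduce the Hasse principle for zero-cycles of degree $1$ on all smooth cubic hypersurfaces
of dimension at least $4$ to the conjecture of Colliot-Th\'el\`ene, Kanevsky and Sansuc on
diagonal cubic surfaces. For the cubics in a dense Zariski open set, over a number field without
primitive cube roots of unity, we deduce this Hasse principle from the finiteness of the
Tate--Shafarevich groups of the curves $x^3+y^3=Az^3$ alone. We also treat cubic threefolds and
the local-global sequence for Chow groups. The new ingredient is that a cubic form in six
variables acquires, over an extension of degree prime to $3$, either a zero or a diagonal
quaternary subform whose space contains a prescribed vector.\par}

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$.
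A conjecture of Colliot-Th\'el\`ene/Sansuc \cite{CTS}, Kato/Saito \cite{KS} and
Colliot-Th\'el\`ene \cite{CT} predicts that the complex
\[
(E)\qquad \widehat{\CH}_0(X)\to \widehat{\CH}_{0,\A}(X)\to \operatorname{Hom}(\Br(X),\Q/\Z)
\]
is exact (see \S\ref{s:conv}). Suppose that $X$ is a smooth cubic hypersurface of dimension at
least $3$. Its Brauer group comes from $k$, so the conjecture implies the Hasse principle for
zero-cycles of degree $1$ on $X$. Three methods bear on this question.

\smallskip
\noindent- The circle method gives the Hasse principle for rational points when $\dim X\ge 8$
(Browning/Vishe \cite{BV}), and when $\dim X\ge7$ and $k=\Q$ (Hooley \cite{Ho}). In smaller
dimension, the principle is known for almost all cubics over $\Q$ ordered by height
\cite{BLS,BZ}.

\noindent- The fibration method for zero-cycles began with Salberger's trick \cite{Sal}. It was
developed by Colliot-Th\'el\`ene/Skorobogatov/Swinnerton-Dyer \cite{CSS}, Wittenberg \cite{Wi}
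and Liang \cite{Li}, and Harpaz/Wittenberg \cite{HW} removed its hypotheses on the singular
fibres. Fibring by hyperplane sections, as Harari \cite{Ha94} did for rational points, reduces
the question to cubic surfaces. These surfaces vary in moduli.

\noindent- Swinnerton-Dyer \cite{SD} proved the Hasse principle for a large class of
\emph{diagonal} cubic surfaces, assuming the finiteness of the Tate--Shafarevich groups of the
curves $x^3+y^3=Az^3$. His descent relies on the diagonal shape of the equation.

\smallskip
The aim of this paper is to show that, from dimension $4$ on, diagonal surfaces are enough.
We call a smooth cubic surface \emph{diagonal} if it has an equation $\sum_{i=1}^4a_ix_i^3=0$,
and \emph{cyclic} if it has an equation $G(x_1,x_2,x_3)+ax_4^3=0$. For either class we consider
the following hypotheses:

\smallskip
(HP) for every finite extension $F/k$ and every surface $Y/F$ of the class,
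$Y(\A_F)^{\Br}\neq\emptyset$ implies $Y(F)\neq\emptyset$;

(WA) for all such $F$ and $Y$, the set $Y(F)$ is dense in $Y(\A_F)^{\Br}$.

\smallskip
\noindent For diagonal surfaces, (HP) is the conjecture that Colliot-Th\'el\`ene/Kanevsky/Sansuc
\cite{CKS} made over $\Q$. Our last hypothesis concerns elliptic curves with $j$-invariant $0$:

\smallskip
(\textsc{Sha}) for every finite extension $F/k$ and every $A\in F^*$, the Tate--Shafarevich
group of $x^3+y^3=Az^3$ over $F$ is finite.

\smallskip
In Proposition \ref{p:generic} we construct a dense Zariski open set $\cF_0$, defined over $\Q$,
of cubic forms in six variables. We call a smooth cubic hypersurface of dimension at least $4$
\emph{general} if, over $\bar k$, it has a linear section of dimension $4$ defined by a form in
$\cF_0$. This is a geometric condition: it does not involve the height of $X$ or its reductions.

\begin{thmp}
Let $X$ be a smooth cubic hypersurface over a number field $k$.
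\begin{enumerate}
\item Suppose that $\dim X\ge4$ and \textup{(HP)} holds for diagonal surfaces, or that
$\dim X=3$ and \textup{(HP)} holds for cyclic surfaces. Then $X$ satisfies the Hasse principle
for zero-cycles of degree $1$.
\item Suppose that $X$ is general of dimension at least $4$, that $k$ contains no primitive cube
root of unity, and that \textup{(\textsc{Sha})} holds. Then $X$ satisfies the Hasse principle
for zero-cycles of degree $1$.
\item Suppose that $X$ is general of dimension at least $4$ and that \textup{(WA)} holds for
diagonal surfaces. Then $(E)$ is exact for $X$.
\end{enumerate}
\end{thmp}

Thus, although cubic fourfolds have twenty moduli, the arithmetic input in (2) comes from the
twists of a single elliptic curve. Schinzel's hypothesis is not needed.

The theorem falls short of the conjecture for cubics, because we do not prove (HP), (WA) or
(\textsc{Sha}). What we prove unconditionally is the reduction, and notably Theorem
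\ref{t:uncond}: a general, everywhere locally soluble cubic fourfold contains an everywhere
locally soluble diagonal surface of Swinnerton-Dyer's type over an extension of degree prime to
$3$. Moreover, we produce zero-cycles and not rational points. The Cassels--Swinnerton-Dyer
conjecture would pass from the former to the latter; it is now known for surfaces \cite{AS}.

The idea of restricting a form to a subspace on which it is diagonal is due to Brauer \cite{Br}.
The detection of points of degree prime to $p$ by a Chern number is classical, and sections of
cubics with given moduli are counted in \cite{DPT}. We observe that a suitable Chern number is
prime to $3$ already in six variables, even when the section must pass through a given point $p$
(\S\ref{s:split}). The sections are therefore parametrised by a cover of degree prime to $3$ of
projective space, to which fibration theorems apply. Their local solubility follows by taking
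$p$ close to a local point of $X$.

We prove (2) for fourfolds in \S\ref{s:part}. In \S\ref{s:gen} we prove (1) and pass to higher
dimension. Assertion (3) is proved in \S\ref{s:E}.

\section{Conventions and reminders}\label{s:conv}

\textbf{Conventions.} All fields have characteristic $0$. The letter $k$ denotes a number field
and $\omega$ a primitive cube root of unity. Rational connectedness is meant geometrically. A
variety is \emph{split} if it has a geometrically integral open subset. It is \emph{everywhere
locally soluble} if it has points over all completions of the base field. We write $\PP(V)$ for
the space of lines in $V$.

\smallskip
\textbf{Cubic forms.} A cubic form $\Phi$ on $V$ has a symmetric trilinear form, also written
$\Phi$, with $\Phi(v,v,v)=\Phi(v)$. Subspaces $W,W'\subset V$ are \emph{orthogonal} if
\[
\Phi(W,W,W')=\Phi(W,W',W')=0 .
\]
In that case $\Phi(w+w')=\Phi(w)+\Phi(w')$ for $w\in W$, $w'\in W'$, and $\Phi$ vanishes on
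$W\cap W'$.

We say that $\Phi$, or the hypersurface $X$ that it defines, has \emph{index $3$} if $X$ has no
closed point of degree prime to $3$. Otherwise $X$ has a zero-cycle of degree $1$. Index $3$ is
preserved by finite extensions of degree prime to $3$ and, by specialisation of zero-cycles, by
purely transcendental extensions. Over a local field, a cubic hypersurface with a zero-cycle of
degree $1$ has a rational point \cite{Co}.

If $X$ is smooth, its Gauss map is finite, and the Hessian of $\Phi$ does not vanish identically
on $X$. We call $x\in X$ \emph{ordinary} if the bilinear form $\Phi(x,\cdot,\cdot)$ is
non-degenerate. If moreover $\dim X\ge3$, then $\Br(X)$ comes from the base field. A smooth
cubic threefold contains no plane, and a smooth cubic fourfold contains finitely many
\cite[Appendix]{BHB}.

\smallskip
\textbf{The complex $(E)$.} The group $\CH_{0,\A}(X)$ is the product of the groups
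$\CH_0(X_{k_v})$, taken modulo norms from $\bar k_v$ at the archimedean places. For an abelian
group $M$ we set $\widehat M=\varprojlim M/nM$. The last map of $(E)$ is given by the
Brauer--Manin pairing. Exactness of $(E)$ is a birational invariant of smooth projective
varieties \cite[\S1.1]{Wi}.

\smallskip
\textbf{Fibration theorems.} In the next two statements, $Z$ is a smooth, projective,
geometrically integral $k$-variety and $Z\to\PP^N$ is a dominant morphism with rationally
connected generic fibre.

\begin{thm}[Harari {\cite[Th\'eor\`eme 3.2.1]{Ha97}}, together with \cite{GHS}]\label{t:harari}
Suppose that the fibres over all points of codimension $1$ are split. Suppose that the
Brauer--Manin obstruction is the only obstruction to the Hasse principle on the fibres over the
rational points of a dense open set. Then $Z(\A_k)^{\Br}\ne\emptyset$ implies
$Z(k)\neq\emptyset$.
\end{thm}

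\begin{thm}[Harpaz/Wittenberg {\cite[Corollary 8.4]{HW}}]\label{t:HW}
Suppose that each fibre over a closed point of a dense open set satisfies $(E)$, or that the
rational points of each such fibre are dense in its Brauer--Manin set. Then $(E)$ is exact for
$Z$.
\end{thm}

\textbf{Weil restriction.} Let $F/k$ be finite, let $Y/F$ be smooth and projective, and put
$R=\Res_{F/k}Y$. Then $R(k)=Y(F)$ and $R(\A_k)=Y(\A_F)$. Pulling Brauer classes back along
$R_F\to Y$ and corestricting them to $R$ shows that $R(\A_k)^{\Br}\subset Y(\A_F)^{\Br}$.
Hence each of the properties in (HP) and (WA) passes from $Y$ to $R$. Each also passes to finite
products, and is a birational invariant of smooth projective rationally connected varieties.

\smallskip
\textbf{Diagonal surfaces.} We use one of the criteria of \cite{SD}.

\begin{thm}[Swinnerton-Dyer {\cite[Theorem 1(i)]{SD}}]\label{t:SD}
Let $F$ be a number field with $\omega\notin F$. Suppose that the curves $x^3+y^3=Az^3$ have
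finite Tate--Shafarevich groups over all quadratic extensions of $F$. Let
$Y:\sum_{i=1}^4 a_ix_i^3=0$ be an everywhere locally soluble diagonal surface over $F$. Suppose
that for $j=1$ and $j=3$ there is a finite place $w_j\nmid 3$ with $w_j(a_j)=1$ and $w_j(a_i)=0$
for $i\ne j$. Then $Y(F)\neq\emptyset$.
\end{thm}

\section{Diagonal and cyclic sections through a point}\label{s:split}

Let $\Phi$ be a cubic form on a vector space $V$ over a field $K$, and let $p\in V$ be non-zero.
The top Chern class of a vector bundle is represented by a cycle on the zero scheme of any
section, whatever the dimension of that scheme \cite[\S14.1]{Fu}. Suppose that the base is smooth
and projective, that the rank equals its dimension, and that the top Chern number is prime to
$3$. Then every section vanishes at some closed point of degree prime to $3$.

\begin{prop}\label{p:six}
If $\dim V=6$, there are a finite extension $K'/K$ of degree prime to $3$ and orthogonal
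subspaces $W,W'\subset V_{K'}$ of dimension $2$ with $p\in W$.
\end{prop}

\begin{proof}
The pairs $(W,W')$ with $p\in W$ form the variety $\PP(V/Kp)\times\Gr(2,V)$, of dimension $12$.
Let $\cW$ and $\cW'$ be the tautological bundles. Orthogonality is the vanishing of a section of
\[
\mathcal E=(\Sym^2\cW\otimes\cW')^\vee\oplus(\cW\otimes\Sym^2\cW')^\vee ,
\]
which has rank $12$. The Chern roots of $\cW^\vee$ are $0$ and the hyperplane class $a$ of
$\PP(V/Kp)=\PP^4$. Let $b_1,b_2$ be those of $\cW'^\vee$, and put $s=b_1+b_2$, $e=b_1b_2$. Then
\[
c_{12}(\mathcal E)=\prod_{j=1}^2b_j(a+b_j)(2a+b_j)\cdot 4es\,(a+2b_1)(a+s)(a+2b_2).
\]
Modulo $3$ this equals
\begin{multline*}
e^2s\,(a^2+sa+e)(a^2-sa+e)^2(a+s)\\
=e^2s\,\bigl(a^4+(2e-s^2)a^2+e^2\bigr)\bigl(a^3+(e-s^2)a+es\bigr).
\end{multline*}
The coefficient of $a^4$ is $e^3s^2$. On $\Gr(2,6)$, the class $e^3$ is that of
$\Gr(2,3)=\PP^2$, on which $s$ is the class of a line. Hence
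$\deg c_{12}(\mathcal E)\equiv1\pmod 3$.
\end{proof}

\begin{prop}\label{p:five}
If $\dim V=5$, there are a finite extension $K'/K$ of degree prime to $3$ and orthogonal
subspaces $W,W'\subset V_{K'}$, of dimensions $3$ and $1$, with
$p\wedge \bigwedge^3W\wedge W'=0$.
\end{prop}

\begin{proof}
We work on $\Gr(3,V)\times\PP(V)$, of dimension $10$. Let $h$ be the hyperplane class of
$\PP(V)$. Let $b_1,b_2,b_3$ be the Chern roots of $\cW^\vee$, and $s,e_2,e_3$ its Chern classes.
The required conditions are the vanishing of a section of a bundle of rank $3+6+1$, whose top
Chern class is
\[
\prod_i(b_i+2h)\cdot\prod_i(2b_i+h)\cdot T,\qquad
T=(s+h)\prod_{i<j}(b_i+b_j+h).
\]
Modulo $3$ this is $-R^2T$, where $R=e_3-e_2h+sh^2-h^3$. Since $h^5=0$, we have, modulo $3$,
\begin{align*}
R^2&\equiv e_3^2+e_2e_3h+(e_2^2+2se_3)h^2+(e_3+se_2)h^3+(s^2+2e_2)h^4,\\
T&\equiv (s^2e_2-se_3)+(s^3+2se_2-e_3)h+e_2h^2+h^4 .
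\end{align*}
The coefficient of $h^4$ in the product of the right-hand sides is
\[
e_2^3+se_2e_3+2s^4e_2+4s^2e_2^2 .
\]
Under $\Gr(3,5)\simeq\Gr(2,5)$, the classes $s,e_2,e_3$ become the special Schubert classes
$\sigma_1,\sigma_2,\sigma_3$. By Pieri's formula, $e_2^3$, $se_2e_3$, $s^4e_2$ and $s^2e_2^2$
have degrees $1$, $1$, $3$ and $2$. The total is $16$, which is prime to $3$.
\end{proof}

The subspaces so obtained may be degenerate. This cannot happen when the index is $3$.

\begin{cor}\label{c:sections}
Suppose that $\Phi$ has index $3$ and that $\dim V\in\{5,6\}$. There are a finite extension
$K'/K$ of degree prime to $3$ and a subspace $U\subset V_{K'}$ of dimension $4$ containing $p$
such that the surface $Y=\{\Phi|_U=0\}$ has the following form.
\begin{enumerate}
\item[(a)] If $\dim V=6$, then $Y$ is diagonal in a basis $e_1,\dots,e_4$ of $U$ with
$p\in K'e_1+K'e_2$.
\item[(b)] If $\dim V=5$, then $Y$ is either cyclic or of the form $N_{L/K'}(x)=cw^3$, with $L$
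a cubic \'etale algebra and $c\ne0$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $K',W,W'$ as in the propositions. Since $\Phi$ has no non-trivial zero over $K'$, we have
$W\cap W'=0$. Thus $U=W\oplus W'$ has dimension $4$ and contains $p$.

In case (a), the binary forms $\Phi|_W$ and $\Phi|_{W'}$ are irreducible, hence separable. A
separable binary cubic is diagonal in the basis given by the roots of its Hessian. It therefore
suffices to enlarge $K'$ by an extension of degree $1$, $2$ or $4$.

In case (b), $\Phi|_{W'}\ne0$, and the plane cubic $\{\Phi|_W=0\}$ has no point of degree $1$ or
$2$. Its singular locus is therefore empty or consists of three geometric points. In the second
case the curve is a triangle, so $\Phi|_W$ is a multiple of a norm form.
\end{proof}

The next lemma is the reason for prescribing $p$. It is uniform in the section and in its field
of definition.

\begin{lem}\label{l:local}
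Let $K$ be a complete discretely valued field, let $\dim V\in\{5,6\}$, and let $x\in V$ be an
ordinary zero of $\Phi$. Then $x$ has a neighbourhood $\Omega\subset V$ with the following
property. For every $p\in\Omega$, every finite extension $K'/K$ and every subspace
$U\subset V_{K'}$ of dimension $4$ containing $p$, the form $\Phi|_U$ has a non-trivial zero.
\end{lem}

\begin{proof}
Choose a lattice containing $x$, and scale $\Phi$ so that the trilinear form is integral on it.
Put $\delta=|\det\Phi(x,\cdot,\cdot)|>0$. Let $\Omega$ be the set of integral vectors $p$ with
\[
|\det\Phi(p,\cdot,\cdot)|=\delta,\qquad |\Phi(p)|<(|6|\delta)^3 .
\]
Over $K'$, choose a basis of the lattice whose first four vectors $u_1,\dots,u_4$ span $U$.
Since $\dim V<8$, each term of the determinant contains a factor $\Phi(p,u_i,u_j)$ with
$i,j\le4$. One of these entries therefore has absolute value at least $\delta$. One of the
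vectors $u=u_i,\ u_j,\ u_i+u_j$ then satisfies $|\Phi(p,u,u)|\ge|2|\delta$.

If $\Phi(u)=0$ we are done. Otherwise write
\[
\Phi(p+\tau u)=c_0+c_1\tau+c_2\tau^2+c_3\tau^3 ,
\]
with $c_0=\Phi(p)$, $c_2=3\Phi(p,u,u)$ and $c_3=\Phi(u)$. We have $|c_2|^3>|c_0||c_3|^2$, so the
three roots do not all have the same absolute value. Consequently $p$ and $u$ are linearly
independent, and the polynomial is reducible over the complete field $K'$. A root in $K'$ gives
the required zero.
\end{proof}

\section{Special case where $X$ is a general fourfold}\label{s:part}

In this section $V=\Q^6$, and $\cF$ is the affine space of cubic forms on $V$, of dimension $56$.
Let $\cD$ be the variety of tuples $(\Phi,v_1,\dots,v_4)$ such that the $v_i$ are linearly
independent and
\[
\Phi(x_1v_1+\dots+x_4v_4)=a_1x_1^3+\dots+a_4x_4^3,\qquad a_i=\Phi(v_i).
\]
The $a_i$ are allowed to vanish. The variety $\cD$ is a vector bundle of rank $40$ over the space
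of frames $(v_1,\dots,v_4)$, so it is smooth and geometrically integral of dimension $64$. We
write $D_\Phi$ for its fibre over $\Phi\in\cF$. Fix a non-zero linear form $\lambda$ on $V$, and
define
\[
\pi:D_\Phi\to V\times\A^2=\A^8,\qquad
(v_i)\mapsto\bigl(v_1+v_2,\ \lambda(v_3),\ \lambda(v_4)\bigr).
\]

We state the geometric proposition first and draw its arithmetic consequences. Its proof ends
the section.

\begin{prop}\label{p:generic}
There are an integer $d$ prime to $3$ and a dense open set $\cF_0\subset\cF$, defined over $\Q$,
such that for every $\Phi\in\cF_0$:
\begin{enumerate}
\item[(i)] the fourfold $\{\Phi=0\}$ is smooth and geometrically contains no plane;
\item[(ii)] $D_\Phi$ is smooth and geometrically integral, and $\pi$ is dominant and generically
finite of degree $d$;
\item[(iii)] for each $j$, the subscheme of $D_\Phi$ on which $a_j=0$ and $a_i\ne0$ for $i\ne j$
is a non-empty smooth divisor of the open set $\{\prod_{i\neq j}a_i\ne0\}$.
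\end{enumerate}
\end{prop}

\begin{thm}\label{t:uncond}
Let $\Phi\in\cF_0(k)$ define an everywhere locally soluble fourfold $X$. There are an extension
$F/k$ of degree $d$, linearly disjoint from $k(\omega)$, and a linear section
$Y:\sum_{i=1}^4 a_ix_i^3=0$ of $X_F$ with the following properties. The surface $Y$ is smooth and
everywhere locally soluble. For each $j$ there is a finite place $w_j\nmid3$ of $F$ with
$w_j(a_j)=1$ and $w_j(a_i)=0$ for $i\ne j$.
\end{thm}

\begin{proof}
By (i) and the Lang--Weil estimates, there is a finite set $S$ of places of $k$, containing the
archimedean places and those above $3$, such that for $v\notin S$:

- the form $\Phi$ is $v$-integral, and its reduction vanishes on no geometric plane;

- every geometrically integral cubic surface over a finite extension of the residue field at $v$
has a smooth rational point.

\noindent Let $F/k$ be any finite extension and $U\subset V_F$ any subspace of dimension $4$. At
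a place $w$ above $v\notin S$, the reduction of $\PP(U)$ is a $\PP^3$. It meets the reduction of
$X$ in a cubic surface that contains no plane, and is therefore geometrically integral. By
Hensel's lemma, $\Phi|_U$ has a non-trivial zero over $F_w$.

For each finite place $v\in S$, choose an ordinary point of $X(k_v)$. This is possible because
$X(k_v)$ is Zariski dense in $X$. Let $\Omega_v\subset V_{k_v}$ be the neighbourhood given by
Lemma \ref{l:local}.

Let $A^\circ\subset\A^8$ be a dense open set over which $\pi$ is finite \'etale. For each $j$,
choose a closed point of the divisor in (iii). By Chebotarev's theorem, infinitely many places
split completely in its residue field. For almost all such places $u_j$, the point reduces to a
smooth rational point of a model of $D_\Phi$ at which $a_j$ is part of a system of local
coordinates and the other $a_i$ do not vanish. Hensel's lemma then gives a non-empty open set
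$O_j\subset D_\Phi(k_{u_j})$ on which $a_j$ has valuation $1$ and the other $a_i$ are units. We
take the $u_j$ distinct and outside $S$. After shrinking $O_j$ so that it lies over $A^\circ$,
its image $\pi(O_j)$ is open.

By (ii), the variety $D_\Phi\times_kk(\omega)$ is integral. Hilbert's irreducibility theorem with
weak approximation \cite{Ek} gives a point $\theta=(p,y_3,y_4)\in A^\circ(k)$ such that:

- the fibre of $D_\Phi\times_kk(\omega)$ over $\theta$ is connected;

- $p\in\Omega_v$ for each finite $v\in S$;

- $\theta\in\pi(O_j)$ for each $j$.

\noindent Then $\pi^{-1}(\theta)$ is the spectrum of a field $F$ of degree $d$, linearly disjoint
from $k(\omega)$. It provides a frame $(v_i)$ over $F$, and hence a section $Y$. The third
condition gives the places $w_j$, and shows that no $a_i$ is zero. The span of the frame contains
$v_1+v_2=p$, so $Y$ has points at the finite places above $S$. We have already treated the places
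outside $S$, and a cubic surface has points at all archimedean places.
\end{proof}

\begin{proof}[Proof of assertion \textup{(2)} of the main theorem for fourfolds]
Suppose that $X$ has zero-cycles of degree $1$ everywhere locally. Then it is everywhere locally
soluble. Since $\mathrm{GL}_6(k)$ is Zariski dense in $\mathrm{GL}_6$, we may choose coordinates
in which $\Phi\in\cF_0(k)$. Take $F$ and $Y$ as in Theorem \ref{t:uncond}. As $\omega\notin k$,
we have $\omega\notin F$. Theorem \ref{t:SD} gives a point of $Y(F)\subset X(F)$, and $[F:k]=d$
is prime to $3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:generic}]
The properties are constructible, so it suffices to prove them for the generic form $\Phi$.
Property (i) holds because planes in $\PP^5$ depend on $9$ parameters and each imposes $10$
conditions. Smoothness of $D_\Phi$ follows from generic smoothness.

\smallskip
\emph{The degree.} The generic form has index $3$. Indeed, it specialises to
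$\sum t_ix_i^3$ over $\Q((t_1))\cdots((t_6))$. In an extension of degree prime to $3$ of this
field, the valuations of the $t_i$ remain distinct modulo $3$, so the form has no zero there.

Apply Corollary \ref{c:sections}(a) to the generic pair $(\Phi,p)$ over $K=\Q(\cF\times V)$, a
field of transcendence degree $62$. We obtain a $K'$-point $(\Phi,[e_1],\dots,[e_4])$ of the
quotient of $\cD$ by the scalings of the four vectors. This quotient has dimension $60$. Choose
the $e_i$ over the residue field of this point, and write $p=\alpha_1e_1+\alpha_2e_2$. The field
generated by that residue field and by $\alpha_1,\alpha_2$ contains $K$. Hence the point is the
generic point, and $\alpha_1,\alpha_2$ are transcendental. In particular $\alpha_1$, $\alpha_2$,
$\lambda(e_3)$ and $\lambda(e_4)$ are non-zero.

With indeterminates $y_3,y_4$, the frame
\[
\bigl(\alpha_1e_1,\ \alpha_2e_2,\ y_3e_3/\lambda(e_3),\ y_4e_4/\lambda(e_4)\bigr)
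\]
is a $K'(y_3,y_4)$-point of the generic fibre of $\cD\to\cF\times\A^8$. Both varieties are
integral of dimension $64$. So this map is dominant and generically finite, and its degree $d$
divides $[K':K]$.

\smallskip
\emph{Geometric irreducibility.} The generic fibre $D_\Phi$ is integral of dimension $8$. It is
enough to show that $\cD\times_{\cF}\cD$ has only one irreducible component dominating $\cF$.
Every such component has dimension $56+16=72$.

Project $\cD\times_{\cF}\cD$ to the space of pairs of frames, which has dimension $48$. Let
$U,U'$ be the spans of the two frames, and put $\Pi=U\cap U'$. The two dual bases restrict to
eight linear forms on $\Pi$. Let $r$ be the dimension of the span of their cubes, and put
\[
\epsilon=\dim\Sym^3\Pi^\vee-r .
\]
Cubic forms on $U$ and $U'$ extend simultaneously to $V$ exactly when they agree on $\Pi$. Such
pairs form a space of dimension $40-\dim\Sym^3\Pi^\vee$, in which the pairs of diagonal forms
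have dimension $8-r$. The fibre of our projection is therefore a linear space of dimension
$24+\epsilon$. Over the open set $\epsilon=0$ we obtain an irreducible variety of dimension $72$.
We show that the other strata give no further dominant component.

Fix $U$ and $U'$, and choose the eight linear forms one after another. Exactly $8-r$ of their
cubes lie, on $\Pi$, in the span of the preceding ones. Cubes span $\Sym^3\Pi^\vee$. So, when
$\epsilon>0$, each of these $8-r$ requirements is a proper closed condition on the form being
chosen.

- If $\dim\Pi=2$ and $\epsilon>0$, the stratum has codimension at least $8-r$, whereas
$\epsilon=4-r$.

- The condition $\dim\Pi=3$ has codimension $3$. The stratum then has codimension at least
$11-r$, whereas $\epsilon=10-r$.

\noindent In both cases the inverse image of the stratum has dimension less than $72$. Finally,
each geometric component of $D_\Phi$ dominates $\A^8$, so the span $U$ is not constant on it.
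Hence no geometric component of $D_\Phi\times D_\Phi$ lies in the locus $U=U'$. This proves (ii).

\smallskip
\emph{The divisors.} By symmetry we may take $j=1$. The locus $\cD_1=\{a_1=0\}$ is a subbundle of
corank $1$ of $\cD$, and $a_2a_3a_4$ does not vanish identically on it. By generic smoothness, it
suffices to show that $\cD_1\to\cF$ is dominant. We compute its differential at the first four
standard basis vectors and the form
\[
\Phi_0=x_2^3+x_3^3+x_4^3+x_5x_1^2+x_6(x_1x_2+x_3x_4).
\]
The image contains every cubic in the ideal $(x_5,x_6)$. By $\mathrm{GL}_6$-equivariance it also
contains every $x_i\,\partial\Phi_0/\partial x_m$. It therefore contains the part of degree $3$
of the ideal
\[
(x_5,\ x_6,\ x_1^2,\ x_2^2,\ x_3^2,\ x_4^2,\ x_1x_2+x_3x_4).
\]
Modulo the squares, the products of $x_1x_2+x_3x_4$ with $x_1,\dots,x_4$ are the four squarefree
cubic monomials in these variables. The differential is thus surjective, which proves (iii).
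\end{proof}

\begin{rem}
Over $\Q$, the Selmer converse announced in \cite{OA} gives the finiteness of the
Tate--Shafarevich group in Selmer corank at most $1$. This is used in \cite{CSk} to obtain Hasse
principles. It does not remove (\textsc{Sha}) from our theorem, because the surface $Y$ is
defined over $F$ and not over $k$.
\end{rem}

\section{General case}\label{s:gen}

For special $X$ we cannot guarantee the places $w_j$, and the sections might have a
Brauer--Manin obstruction. We avoid computing it by mapping $X$ to the total space of a family of
sections.

\subsection{A fibration attached to $X$}\label{ss:Z}
Let $X\subset\PP(V)$ be a smooth cubic of dimension $3$ or $4$ over $k$. Suppose that we are
given:

- a field $K=k(\PP^N)$, purely transcendental over $k(\PP(V))$;

- an extension $K'/K$ of finite degree $d$;

- a subspace $U\subset V_{K'}$ of dimension $4$ such that $\PP(U)$ contains the generic point of
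$\PP(V)$, and such that $Y=X_{K'}\cap\PP(U)$ is geometrically integral and not a cone.

\noindent The surface $Y$ is geometrically rational. Let $Z\to\PP^N$ be a smooth projective model
over $k$ of $\Res_{K'/K}Y^{\mathrm{sm}}$, where $Y^{\mathrm{sm}}$ is the smooth locus. A point of
this Weil restriction determines an effective zero-cycle of degree $d$ on $X$. This gives a
rational map
\[
\Gamma:Z\dashrightarrow\Sym^dX .
\]

\begin{lem}\label{l:sigma}
There is a rational map $\sigma:X\dashrightarrow Z$ over $k$. If $X$ is everywhere locally
soluble, then $Z(\A_k)^{\Br}\neq\emptyset$.
\end{lem}

\begin{proof}
Let $\eta\in V_{k(X)}$ represent the generic point of $X$; it is ordinary. Put $K_1=k(X)((t))$.
Choose a non-zero $v_0\in V$, and put $p=\eta+tv_0$. Since $X$ is not a cone, $p$ lies over the
generic point of $\PP(V)$, and so defines an embedding $k(\PP(V))\to k(X)(t)$. The field $K_1$ has
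infinite transcendence degree over $k(X)(t)$. Hence this embedding extends to an embedding
$K\to K_1$.

Apply Lemma \ref{l:local} over $K_1$, with $x=\eta$ and the lattice $V\otimes_k k(X)[[t]]$. Here
$\delta=|6|=1$, so $p$ belongs to the set $\Omega$ constructed in its proof. Thus $Y$ has a point
over each factor of $K'\otimes_KK_1$. It then has a smooth point over that factor: a singular
point would be a double point, and projection from it would make $Y$ rational. We obtain a
$K_1$-point of $\Res_{K'/K}Y^{\mathrm{sm}}$, and hence of $Z$. As $Z$ is proper, this point
specialises at $t=0$ to a $k(X)$-point. This is $\sigma$.

For $\beta\in\Br(Z)$, the class $\sigma^*\beta$ is unramified on $X$, so it comes from $\Br(k)$.
Choose local points $x_v\in X(k_v)$ in the domain of $\sigma$. By reciprocity,
$(\sigma(x_v))_v\in Z(\A_k)^{\Br}$.
\end{proof}

\subsection{Threefolds and fourfolds}
We prove assertion (1) of the main theorem in dimensions $3$ and $4$. Suppose that $X$ is
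everywhere locally soluble and has index $3$. We shall reach a contradiction.

Apply Corollary \ref{c:sections} to the generic point of $\PP(V)$, over $K=k(\PP(V))$. This gives
data as in \S\ref{ss:Z}, with $\PP^N=\PP(V)$ and $d$ prime to $3$. We check the hypotheses of
Theorem \ref{t:harari} for a suitable model $Z$.

\smallskip
\emph{The fibres in codimension $1$ are split.} Call a three-dimensional linear subspace of
$\PP(V)$, over an algebraically closed field, \emph{bad} if it meets $X$ in a union of planes.
For a threefold there is none. For a fourfold there are finitely many, for the following reason.
A bad subspace is either spanned by two of the finitely many planes of $X$, or tangent to $X$
along one of them. Two distinct subspaces tangent along the same plane would span a hyperplane
tangent along that plane, contradicting the finiteness of the Gauss map. The union of the bad
subspaces therefore has codimension at least $2$ in $\PP(V)$.

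We may thus choose an open set $P^\circ\subset\PP(V)$, with complement of codimension at least
$2$, such that:

- $P^\circ$ meets no bad subspace;

- the normalisation $B$ of $P^\circ$ in $K'$ is finite and flat over $P^\circ$;

- $U$ extends to a subbundle $\mathcal U$ of $V\otimes\mathcal O_B$.

\noindent Let $\mathcal Y\subset\PP(\mathcal U)$ be the family of sections of $X$. For $b\in B$,
the space $\PP(\mathcal U_b)$ contains the image of $b$ in $P^\circ$, so it is not bad. Hence
$\mathcal Y_b$ has exactly one geometric component that is not a plane, and this component has
multiplicity $1$. It follows that the smooth locus $\mathcal Y^{\mathrm{sm}}\to B$ has split
fibres.

The scheme $Z^\circ=\Res_{B/P^\circ}\mathcal Y^{\mathrm{sm}}$ is smooth over $P^\circ$. Its fibre
over a point $\theta$ is an iterated bundle of affine spaces over
\[
\prod_{b\mapsto\theta}\Res_{k(b)/k(\theta)}\mathcal Y_b^{\mathrm{sm}} ,
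\]
and is therefore split. We take for $Z\to\PP(V)$ a smooth projective compactification of
$Z^\circ\to P^\circ$. Its fibres in codimension $1$ are split, and its generic fibre is
rationally connected.

\smallskip
\emph{The arithmetic of the fibres.} For $\theta$ a rational point of a suitable dense open set,
$Z_\theta$ is birational to a product of Weil restrictions of surfaces of the types listed in
Corollary \ref{c:sections}. On the diagonal or cyclic ones, the Brauer--Manin obstruction is the
only obstruction to the Hasse principle, by (HP). A surface $N_{L/F}(x)=cw^3$ is birational to a
torsor under a torus, and its smooth projective models have the same property by Sansuc
\cite[Corollaire 8.7]{San}. By \S\ref{s:conv}, so does $Z_\theta$.

\smallskip
Lemma \ref{l:sigma} and Theorem \ref{t:harari} now give $Z(k)\neq\emptyset$. The Lang--Nishimura
lemma, applied to $\Gamma$, gives a rational point of $\Sym^dX$. This is a zero-cycle of degree
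prime to $3$ on $X$, which is the desired contradiction. \qed

\subsection{Higher dimension}
Let $X$ be smooth and everywhere locally soluble, of dimension at least $5$. At a place of good
reduction, all hyperplane sections of the reduction are geometrically integral. By the Lang--Weil
estimates and Hensel's lemma, there is a finite set $S$ such that every hyperplane section of $X$
has points at all places outside $S$. For $v\in S$, the hyperplanes that meet $X$ transversally at
some $k_v$-point form a non-empty open set. By weak approximation, the smooth and everywhere
locally soluble hyperplane sections are Zariski dense in the dual projective space.

If $X$ is general, so are the hyperplane sections in a dense open set. Assertions (1) and (2)
therefore follow by induction from the case of fourfolds. \qed

\section{The exact sequence $(E)$}\label{s:E}

We prove assertion (3). Suppose first that $\dim X\ge5$. A sufficiently general pencil of
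hyperplane sections makes $X$ birational to a fibration over $\PP^1$ whose fibres over a dense
open set are general cubics. By Theorem \ref{t:HW} and induction, we may therefore assume that
$X$ is a fourfold defined by some $\Phi\in\cF_0(k)$. The complex $(E)$ is the product of its
$\ell$-adic components, which we treat separately.

\subsection{The case $\ell\ne3$}
A smooth cubic surface section of $X$ has $27$ lines. Hence $X$ contains a line over an extension
$k'/k$ of degree prime to $\ell$. Projection from this line makes $X_{k'}$ birational to a conic
bundle over $\PP^3$, for which $(E)$ is exact by Theorem \ref{t:HW}.

Let $z$ be an $\ell$-adic element of $\widehat{\CH}_{0,\A}(X)$ orthogonal to $\Br(X)$. By the
projection formula, its restriction to $k'$ is orthogonal to $\Br(X_{k'})$, so it comes from a
global class. Taking the norm shows that $[k':k]z$ comes from a global class, and hence so does
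$z$.

\subsection{The case $\ell=3$}
Apply \S\ref{ss:Z} with $K=k(\A^8)$, with $K'=k(D_\Phi)$, and with $U$ the span of the generic
frame. By Proposition \ref{p:generic}, the degree $d$ is prime to $3$ and $Y$ is diagonal. We
choose $Z$ with generic fibre $\Res_{K'/K}Y$. Over the closed points of a dense open set, its
fibres are products of Weil restrictions of diagonal surfaces. By (WA), \S\ref{s:conv} and
Theorem \ref{t:HW}, the complex $(E)$ is exact for $Z$.

The rational maps $\sigma$ and $\Gamma$ define correspondences. These induce homomorphisms
\[
\CH_0(X_L)\xrightarrow{\ \sigma_*\ }\CH_0(Z_L)\xrightarrow{\ \Gamma_*\ }\CH_0(X_L),
\]
compatible with extensions of the field $L\supset k$. Let $h\in\CH_0(X)$ be the class of the
intersection of $X$ with a line.

\begin{lem}\label{l:retract}
The map $\sigma$ can be chosen so that
\[
\Gamma_*\sigma_*(z)=mz+m'\deg(z)\,h
\]
for all $L$ and all $z\in\CH_0(X_L)$, where $m$ and $m'$ are integers and $m\equiv d\pmod3$.
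\end{lem}

\begin{proof}
Keep the notation of the proof of Lemma \ref{l:sigma}. Let $M$ be a factor of $K'\otimes_KK_1$.
The proof of Lemma \ref{l:local} gives an integral vector $u\in U_M$ such that $\Phi(p,u,u)$ is a
unit. Since $\Phi(\eta)=0$, the reduction of $u$ is not proportional to $\eta$. The binary form
$\Phi(sp+\tau u)$ reduces to
\[
\tau(\alpha s^2+\beta s\tau+\gamma\tau^2),\qquad\beta\ne0 .
\]
If $\alpha\ne0$, the root $\tau=0$ is simple. It lifts to a point of $Y(M)$ that specialises to
$\eta$. If $\alpha=0$, the root of $\beta s+\gamma\tau$ is simple. It lifts to a point of $Y(M)$
that specialises to the residual intersection of $X$ with a line tangent at $\eta$. The class of
this specialisation is $h-2\eta$.

Use these points to define the $K_1$-point of $Z$, and hence $\sigma$. Let $d_1$ be the sum of
the degrees $[M:K_1]$ over the factors of the first kind, and $d_2$ the sum over those of the
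second kind, so that $d_1+d_2=d$. Specialisation of Chow groups commutes with the action of
correspondences between smooth projective varieties \cite[\S20.3]{Fu}. Therefore
\[
\Gamma_*\sigma_*(\eta)=d_1\eta+d_2(h-2\eta)\quad\text{in }\CH_0(X_{k(X)}).
\]
Put $m=d_1-2d_2$ and $m'=d_2$; then $m\equiv d\pmod 3$. Let $\Delta$ be the diagonal of $X$. By
localisation, the correspondence $\Gamma\circ\sigma-m\Delta-m'(X\times h)$ is rationally
equivalent to a cycle supported on $X'\times X$, for some proper closed subset $X'\subset X$.
Such a cycle acts trivially on zero-cycles, since these can be moved off $X'$.
\end{proof}

Let $z$ be a $3$-adic element of $\widehat{\CH}_{0,\A}(X)$ orthogonal to $\Br(X)$. Its
archimedean components vanish, because the corresponding groups are killed by $2$. After resolving
$\sigma$, the birational invariance of $\CH_0$ and $\Br$ shows that $\sigma_*z$ is orthogonal to
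$\Br(Z)$. Hence $\sigma_*z$ is the image of a $3$-adic element $y$ of $\widehat{\CH}_0(Z)$. In
particular $\deg(z_v)=\deg(y)$ for every finite place $v$. By Lemma \ref{l:retract}, the global
class
\[
m^{-1}\bigl(\Gamma_*y-m'\deg(y)\,h\bigr)
\]
maps to $z$; here $m$ is invertible in $\Z_3$. This completes the proof of the main theorem.
\qed

\end{document}
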